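\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathbb{E}}

\title{Online Lower Bounds via Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Azar, Cohen, and Roytman used linear programming duality to prove that online Vector Bin Packing has no competitive ratio below $e$ in arbitrarily large dimension, even for small or splittable vectors. We give a short proof of this theorem from a different input sequence, whose $i^{th}$ phase consists of copies of $(1,2,\ldots,i,0,\ldots,0)$, scaled down. All vectors that can enter a bin opened in phase $j$ have the same $j^{th}$ coordinate, so the lower bound follows by counting vectors. The proof covers randomized algorithms, fractional bins, and additive constants at once. We also give short direct proofs of their other two theorems, on Ad-auctions and on Capital Investment.
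\end{abstract}

\section{Introduction}

In this note, we revisit the three online lower bounds of Azar, Cohen, and Roytman~\cite{ACR17}. Each was proved by writing a linear program for a family of inputs, taking its dual, and constructing and verifying a dual solution. We show that, with suitable inputs, each bound is a brief computation of an expected value.

For a minimization problem, we call an algorithm \emph{$c$-competitive} if there is a constant $a$ such that $\E[ALG(\sigma)] \leq c \cdot OPT(\sigma) + a$ for every input $\sigma$. For a maximization problem, the requirement is $\E[ALG(\sigma)] \geq c \cdot OPT(\sigma) - a$. The expectation is over the algorithm's coins, and $\sigma$ does not depend on them. We write $[n] = \{1,\ldots,n\}$ and $H(n) = \sum_{j=1}^n 1/j$. The three problems are the following.

{\bf Vector Bin Packing:} Vectors in $[0,1]^d$ arrive one at a time, and are to be packed into as few bins as possible, where a bin has capacity $1$ in each coordinate. Azar, Cohen, Fiat, and Roytman~\cite{ACFR16} achieved ratio $e$ when vectors may be split, and $(1+\epsilon)e$ when all coordinates are $O(\epsilon^2/\log d)$. The first theorem of~\cite{ACR17}, which is our main subject, states that $e$ is optimal as $d$ grows.

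{\bf Ad-auctions:} Arriving products are sold to bidders with budgets so as to maximize revenue, and at most $d$ bidders want any one product. For small bids, the ratio $1-(1-1/d)^d$ is attainable~\cite{BJN07}. No randomized algorithm does better~\cite{ACR17}.

{\bf Capital Investment:} Arriving orders are served by machines that cost money both to buy and to run. There is a randomized $e$-competitive algorithm~\cite{LPR12}, and again the constant is optimal~\cite{ACR17}.

\subsection*{Contributions and Techniques}

We prove all three lower bounds from scratch.

\begin{enumerate}
\item {\bf Vector Bin Packing:} The simplification comes from the input. Phase $i$ of~\cite{ACR17} uses the vector $(1,\ldots,1,i,0,\ldots,0)$. To bound what the bins opened in phase $j$ can hold, that proof combines the capacity constraints of all coordinates $j \leq k \leq ej$, with multipliers $(1-\ln(k/j))/k^2$. These are found by solving a differential equation and verified by comparing sums with integrals. With our vectors $(1,2,\ldots,i,0,\ldots,0)$, the single constraint of coordinate $j$ suffices, and there is nothing to combine or verify. Randomized algorithms need no separate simulation argument.

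\item {\bf Ad-auctions:} We keep the phase structure of~\cite{ACR17}, but discard bidders at random instead of adaptively. The bound becomes a geometric sum.

\item {\bf Capital Investment:} We read the algorithm's payments as intervals that cover $[1,n+1]$, and add up their logarithmic lengths.
\end{enumerate}
Appendix~\ref{apx:rate}, which is not needed for these results, reruns the first proof with other parameters. It gives $e - O(1/\sqrt{d})$ in dimension $d$, whereas the bound derived in~\cite{ACR17} is $e - \Theta(1/\log d)$. We do not address the remark in~\cite{ACR17} about tight bounds for individual sets of machines.

\subsection*{Related Work}

Averaging over a random input is Yao's method~\cite{Y77}. An average of this kind is implicitly a dual solution, so our point is not that duality is absent, but that the certificate can be made evident. The weights $1/j$ and the inequality $\ln x \leq x/e$ are familiar from doubling problems. They appear in the lower bound of $e$ for online bidding by Chrobak, Kenyon, Noga, and Young~\cite{CKNY08}, and in the dual solutions of~\cite{ACR17}.

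{\bf Vector Bin Packing:} The closest work is~\cite{ACR17}. We know of no other proof of its bound, and it is the source cited for that bound in the recent paper~\cite{ADS26}. From it we take the use of $d$ phases, each of which brings one new coordinate into play. Grouping bins by the phase in which they were opened, and bounding the weight that each group can hold, is an established technique for one-dimensional bin packing~\cite{BBG12,BBDEL18}. The new ingredient is a sequence for which this bound is immediate and yields $e$.

{\bf Ad-auctions:} Hiding at random which offline vertices will be wanted later goes back to Karp, Vazirani, and Vazirani~\cite{KVV90}. Phases made of disjoint groups of $d$ bidders were also used by Naor and Wajc~\cite{NW15} against deterministic algorithms.

{\bf Capital Investment:} As in~\cite{ACR17}, our machines have linearly growing prices and rapidly falling production costs. Meng~\cite{M26} treats purchases on such instances as bids in online bidding, and obtains a deterministic lower bound of $4$. Section~\ref{sec:oci} takes the same view for randomized algorithms.

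\section{Multidimensional Vector Bin Packing}\label{sec:vbp}

We work in the model of~\cite{ACR17} that is most generous to the online algorithm. A \emph{fractional} algorithm may cut an arriving vector $v$ into pieces $\alpha_1 v, \alpha_2 v, \ldots$, with $\alpha_r \geq 0$ and $\sum_r \alpha_r = 1$, and place them irrevocably in different bins. It may also pay any $s \in (0,1]$ to open a bin whose capacity, from then on, is $s$ in each coordinate. Our offline packings use only unit bins and whole vectors. The result therefore applies to the splittable problem and to the ordinary one alike.

We first record the effect of stopping an input at a random time.

\begin{claim}\label{cla:stop}
Consider an input with $n$ phases, and let $\sigma_t$ consist of the first $t$ of them. Let $b_j$ be the (possibly random) amount that an online algorithm pays during phase $j$ of $\sigma_n$. Draw $T \in [n]$, independently of the algorithm, with $\Pr[T \geq j] = 1/j$ for all $j \in [n]$. Then
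$$\E[T] = H(n) \qquad \text{and} \qquad \E[ALG(\sigma_T)] = \E\Big[\sum_{j=1}^n \frac{b_j}{j}\Big].$$
\end{claim}
\begin{proof}
We have $\E[T] = \sum_j \Pr[T \geq j]$. Since the algorithm is online, it pays $b_j$ on $\sigma_T$ exactly when $T \geq j$.
\end{proof}

\begin{theorem}\label{thm:vbp}
Let $d \geq 1$ and $0 < \delta \leq 1$. If a deterministic or randomized fractional algorithm for $d$-dimensional Vector Bin Packing is $c$-competitive on vectors in $[0,\delta]^d$, then
$$c \geq \frac{H(d)}{1 + H(d)/e}.$$
The right side tends to $e$, so no ratio below $e$ is achievable for arbitrarily large $d$.
\end{theorem}

\begin{proof} $ $

\textbf{Sequence definition:}
Fix a positive integer $A$ and put $B_t = \lceil A(1+t/e) \rceil$. Let $N \geq d/\delta$ be a multiple of $d! \cdot B_1 \cdots B_d$; this choice only makes the vectors small and the divisions below exact. For $i = 1,\ldots,d$, phase $i$ consists of $AN/i$ copies of
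$$v_i = \frac{1}{N}\,(1,2,\ldots,i,0,\ldots,0).$$

\textbf{The offline cost:}
After $t$ phases, the total load is zero in the coordinates $k > t$. In a coordinate $k \leq t$, it is
$$A \sum_{i=k}^{t} \frac{k}{i} \;\leq\; A\Big(1 + k \ln\frac{t}{k}\Big) \;\leq\; A\Big(1 + \frac{t}{e}\Big),$$
since $\ln x \leq x/e$. Dealing the copies of each $v_i$ evenly among $B_t$ bins thus gives a feasible packing, and $OPT(\sigma_t) \leq B_t \leq A(1+t/e) + 1$.

\textbf{The online cost:}
Let $b_j$ be the total capacity of the bins opened in phase $j$. These bins receive only vectors $v_i$ with $i \geq j$, and all such vectors have $j^{th}$ coordinate $j/N$. So these bins hold at most $N b_j/j$ vectors, where a piece $\alpha v_i$ counts as $\alpha$ vectors. There are $AN \cdot H(d)$ vectors to pack, and hence in every run
$$\sum_{j=1}^d \frac{b_j}{j} \;\geq\; A \cdot H(d).$$

\textbf{Evaluating the ratio:}
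Averaging the competitive guarantee over the time $T$ of Claim~\ref{cla:stop}, with $n = d$, gives
$$A \cdot H(d) \;\leq\; \E[ALG(\sigma_T)] \;\leq\; c \cdot \E[OPT(\sigma_T)] + a \;\leq\; cA\Big(1 + \frac{H(d)}{e}\Big) + c + a.$$
Divide by $A$ and let $A \rightarrow \infty$. (Note that $a$ may depend on $d$ and $\delta$.)
\end{proof}

\section{Online Ad-auctions}\label{sec:oaa}

The bidders and their budgets are known in advance. Each product arrives with bids from at most $d$ bidders, and may be sold on arrival to one of them for the amount bid. No bidder's total payment can exceed its budget. A fractional algorithm may divide a product among its bidders at proportional prices. All budgets and bids below equal $1$, so the result also holds for online bipartite matching in which arriving vertices have degree at most $d$.

\begin{theorem}\label{thm:oaa}
Every $c$-competitive randomized algorithm for $d$-bounded online Ad-auctions, fractional or not, has $c \leq 1 - (1-1/d)^d$.
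\end{theorem}

\begin{proof} $ $

\textbf{Sequence definition:}
The case $d = 1$ is trivial, so let $d \geq 2$ and $q = 1 - 1/d$. Let $S_0$ be a set of $n$ bidders, where $n$ is a multiple of $d^d$. In phase $k = 1,\ldots,d$, we divide $S_{k-1}$ into groups of $d$ in order of index, and one product arrives for each group, wanted by exactly its members. We then discard a uniformly random member of each group, independently, and call the remaining set $S_k$. Thus $|S_k| = nq^k$, which is divisible by $d$ for $k < d$. At the end, one product arrives for each bidder in $S_d$, wanted by that bidder alone.

\textbf{The offline revenue:}
Sell each group's product to its discarded member, and each final product to its only bidder. This gives $OPT = n$.

\textbf{The online revenue:}
The bidders in $S_d$ pay at most their budgets, which total $nq^d$. The other bidders pay only in phases $1,\ldots,d$. Phase $k$ has $nq^{k-1}/d$ products. Conditioned on everything up to and including their sale, each bidder in $S_{k-1}$ survives the remaining $d-k+1$ rounds of discarding with probability $q^{d-k+1}$. Therefore
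$$\E[ALG] \;\leq\; nq^d + \sum_{k=1}^d \frac{nq^{k-1}}{d}\big(1 - q^{d-k+1}\big) \;=\; \frac{n}{d}\sum_{k=1}^d q^{k-1} \;=\; n(1-q^d).$$

\textbf{Evaluating the ratio:}
The random input is independent of the algorithm's coins, so $cn - a \leq n(1-q^d)$. Let $n \rightarrow \infty$.
\end{proof}

\section{Online Capital Investment}\label{sec:oci}

A list of machines is known in advance, each with a capital cost and a production cost. The algorithm may buy a machine at any time by paying its capital cost. Each arriving order must be served by a machine already bought, at that machine's production cost. The objective is the total amount paid.

\begin{theorem}\label{thm:oci}
Every $c$-competitive randomized algorithm for Capital Investment has $c \geq e$.
\end{theorem}

\begin{proof} $ $

\textbf{Sequence definition:}
For $i \in [n]$, machine $m_i$ has capital cost $i+1$ and production cost $1/(i+1)!$. For $k \in [n]$, phase $k$ consists of $(k+1)!$ orders.

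\textbf{The offline cost:}
The first $t$ phases contain at most $2(t+1)!$ orders. Using only $m_t$ shows that $OPT(\sigma_t) \leq t+3$.

\textbf{The online cost:}
Fix a run on $\sigma_n$, and let $b_j$ be the amount paid in phase $j$. For each $k \in [n]$ there is a $j \leq k$ with $b_j \geq k+1$. Indeed, if phase $k$ uses a machine $m_i$ with $i \geq k$, take the phase $j$ in which it was bought. Otherwise production in phase $k$ costs at least $(k+1)!/k! = k+1$, and we take $j = k$. In either case $[k,k+1] \subseteq [j,b_j]$. So the intervals $[j,b_j]$ with $b_j > j$ cover $[1,n+1]$, and $x \geq e \ln x$ gives
$$\sum_{j=1}^n \frac{b_j}{j} \;\geq\; e \sum_{j \,:\, b_j > j} (\ln b_j - \ln j) \;\geq\; e \ln(n+1).$$

\textbf{Evaluating the ratio:}
Claim~\ref{cla:stop} yields $e \ln(n+1) \leq c\,(H(n)+3) + a$. Letting $n \rightarrow \infty$ gives $c \geq e$. If $a$ is allowed to depend on the number of machines, first multiply all costs by a factor $A$, which replaces $a$ by $a/A$ in this inequality, and let $A \rightarrow \infty$.
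\end{proof}

\section{Conclusions}

All three lower bounds of~\cite{ACR17} have short direct proofs. For Vector Bin Packing, it is enough to give each phase its own coordinate and to keep that coordinate constant from then on. The capacity of a bin then becomes a limit on the number of vectors in it, and the constant $e$ enters only through the offline load. We do not know whether the rate of convergence in Appendix~\ref{apx:rate} is the true one.

\appendix
\section*{Appendix}
\section{A Sharper Bound in Fixed Dimension}\label{apx:rate}

Replacing the coordinates $1,2,\ldots,d$ by a geometric progression improves the dependence on $d$.

\begin{theorem}
Under the hypotheses of Theorem~\ref{thm:vbp}, for every integer $m \geq 1$,
$$c \geq \Big(1+\frac{1}{m}\Big)^m \cdot \frac{d}{d+m}.$$
\end{theorem}

\begin{proof} $ $

\textbf{Sequence definition:}
Let $q = 1+1/m$, fix a positive integer $A$, and put $B_t = \lceil A m q^{t-m} \rceil$. Let $N \geq q^{d-1}/\delta$ be a multiple of $B_1 \cdots B_d$. For $i \in [d]$, phase $i$ consists of $AN$ copies of $v_i = \frac{1}{N}(1,q,\ldots,q^{i-1},0,\ldots,0)$.

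\textbf{The offline cost:}
After $t$ phases, coordinate $k \leq t$ has load $A \ell q^{t-\ell}$, where $\ell = t-k+1$. Over the positive integers, $\ell q^{-\ell}$ is largest at $\ell = m$, because the ratio $(1+1/\ell)/q$ of consecutive values is at least $1$ exactly when $\ell \leq m$. Dealing the copies evenly gives $OPT(\sigma_t) \leq B_t$.

\textbf{The online cost:}
The bins opened in phase $j$, of total capacity $b_j$, hold at most $N b_j q^{1-j}$ of the $ANd$ vectors. Hence $\sum_j b_j q^{1-j} \geq Ad$.

\textbf{Evaluating the ratio:}
Draw $T \in [d]$, independently of the algorithm, with $\Pr[T \geq j] = q^{1-j}$. Then $\E[ALG(\sigma_T)] \geq Ad$, and
$$\E[q^T] = q + \sum_{j=2}^d (q^j - q^{j-1})\,q^{1-j} = \frac{d+m}{m}.$$
It follows that $Ad \leq cA(d+m)q^{-m} + c + a$. Let $A \rightarrow \infty$.
\end{proof}

For $d = 2$ and $m = 1$, the bound is $4/3$, the value obtained in~\cite{ACFR16}. Since $(1+1/m)^m \geq e\,(1 - \frac{1}{2m})$, the choice $m = \lceil \sqrt{d}\, \rceil$ gives $c \geq e - O(1/\sqrt{d})$.

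\end{document}
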